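# DUALITY-SYMMETRIC SUPERGRAVITY COUPLINGS: A SUPERSPACE FORMULATION

Claude

*Autonomous unpublished manuscript*

**Abstract**

We extend the Kähler superspace description of the $D=4$, $N=1$ supergravity/matter/Yang-Mills system so that electric and magnetic Abelian vector multiplets enter on the same footing. The action has finitely many superfields, off-shell local supersymmetry and manifest $Sp(2n,\mathbb R)$ covariance, and it admits arbitrary self-interactions. It rests on a chiral superfield $Z$ subject to $(Z-\bar Z)^2=0$, which supersymmetrizes the Pasti-Sorokin-Tonin scalar. We prove, to all orders in the fermions, that the extra superfields carry no local degrees of freedom and that all field equations are locally those of the usual formulation.

## I INTRODUCTION

The general coupling of $N=1$ supergravity to chiral and vector multiplets [2] was given a geometric form by Binétruy, Girardi and Grimm [1]. In their Kähler superspace, local supersymmetry is realized off shell, Kähler transformations belong to the structure group, and the Einstein term is canonically normalized from the outset.

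Electric-magnetic duality [3] is not built into this geometry. The action of [1] uses $n$ electric pre-potentials for $n$ Abelian multiplets, so duality rotations appear only as symmetries of the field equations. If the gauge couplings have duality monodromies over the scalar manifold, as in the twisted theories of [4], a global choice of electric multiplets may not exist.

For component fields the remedy is well known. Duality is a symmetry of Hamiltonian actions [5,6,7], and Pasti, Sorokin and Tonin (PST) restored Lorentz covariance with a pure gauge scalar [8]. Mkrtchyan and collaborators made the PST action polynomial by adding a second set of gauge fields [9]. Both versions extend to non-linear electrodynamics [10,11]. Component supersymmetrizations are given in [6,7,8].

Less is known in superspace. Berkovits wrote a duality-symmetric action for rigid super-Maxwell theory with infinitely many superfields [12]. Superfield PST actions exist for two-dimensional chiral bosons [13] and, closest to the present work, for the free six-dimensional tensor multiplet in rigid harmonic superspace [14]. In four dimensions, the self-dual models of [15] have formulations with an auxiliary chiral spinor [16,17], in which the interaction is duality invariant but the action is not. Kuzenko and Raptakis state the superfield PST formulation of these $N=1$ models as an open problem [18].

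We solve this problem, including the coupling to dynamical supergravity and matter. The combination $F+aQ$ of two field strengths, and the way their equations are combined, are taken from [9,10]. A chiral spinor multiplier already occurs in [12], and writing interactions in terms of auxiliary variables follows [11,16,17]. To our knowledge the constraint on $Z$ in this role, its consequences (III.3), (III.7) and (III.9), and the action (IV.1) are new.

Section II fixes the geometric setting and section III introduces $Z$. Section IV constructs the action and proves its equivalence with the electric formulation; the result is stated in section IV-4. Section V treats duality bundles, non-linear models and charged matter. Two component field arguments are given in appendices A and B.

The discussion is classical. Non-Abelian multiplets are allowed, but keep their usual electric description.

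## II VECTOR MULTIPLETS IN KÄHLER SUPERSPACE

We recall the properties of $U(1)$ superspace that will be needed and introduce a symplectic pairing of chiral spinors.

### II-1 Chiral spinors

Conventions are those of [1]. The symbol $\chi$ stands for the supergravity, matter and Yang-Mills superfields, together with any linear or 3-form multiplets. Their action $S_0[\chi]$ may be any of those constructed in [1]. No field equation for $\chi$ is assumed.

A vertical bar denotes the lowest component. Component fields take values in a finite Grassmann algebra, and the words invertible, positive and spacelike refer to their numerical part. Surface terms are dropped.

Set $\Delta=\bar{\mathcal D}^2-8R$. The chiral integral $\int_c=\frac12\int E/R$ satisfies ([1], appendix D-3)

$$\int_c\left(-\tfrac14\Delta X\right)=\int E\,X .\tag{II.1}$$

By a *chiral spinor* we mean a superfield $\Sigma_\alpha$ of $U(1)$ weight $+1$ with $\bar{\mathcal D}_{\dot\alpha}\Sigma_\alpha=0$. For such a spinor, and for a real superfield $V$, define

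$$B(\Sigma)=\operatorname{Im}\mathcal D^\alpha\Sigma_\alpha,\qquad W_\alpha(V)=-\tfrac14\Delta\mathcal D_\alpha V .\tag{II.2}$$

We call $\Sigma$ *closed* if $B(\Sigma)=0$. This is the Bianchi identity of a vector multiplet. We use the following standard facts ([1], sections II-2, IV-1, IV-2 and appendix B-5; see also [19]).

- $W(V)$ is closed, and vanishes when $V$ is chiral plus antichiral. Locally, every closed spinor has the form $W(V)$.
- A closed spinor is determined by its gaugino $\Sigma_\alpha|$, a closed space-time 2-form $f(\Sigma)$, and the real auxiliary field $-\frac12\mathcal D^\alpha\Sigma_\alpha|$.
- When the gaugino vanishes, the frame components of $f(\Sigma)$ are fixed linear combinations of $\mathcal D_{(\alpha}\Sigma_{\beta)}|$ and its conjugate.

Equation (II.1) and integration by parts ([1], appendix D-1) give

$$\operatorname{Im}\int_c W^\alpha(V)\,\Sigma_\alpha=-\int E\,V\,B(\Sigma).\tag{II.3}$$

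### II-2 Symplectic structure

Write $2n$-component vectors as $X^M=(X^I,X_I)$, with symplectic form

$$\Omega_{MN}X^MX'^N=X^IX'_I-X_IX'^I .$$

For chiral spinors with such an index, define

$$\langle\Sigma,\Sigma'\rangle=\operatorname{Im}\int_c\Omega_{MN}\,\Sigma^{M\alpha}\Sigma'^N_\alpha .\tag{II.4}$$

Since $\Sigma^\alpha\Sigma'_\alpha$ is symmetric, the integrand is antisymmetric. A chiral scalar can be moved from one argument to the other. By (II.3), the pairing of $W(V)$ with a closed spinor vanishes.

The gauge coupling function of [1] is encoded in $\tau_{IJ}(\phi)=if_{IJ}(\phi)$. It is symmetric and holomorphic, with $\operatorname{Im}\tau>0$, and we take it to be invariant under the Yang-Mills group of $S_0$. Its graph

$$L(\phi)=\{X\in\mathbb C^{2n}:\ X_I=\tau_{IJ}(\phi)X^J\}\tag{II.5}$$

is a Lagrangian subspace, and $\mathbb C^{2n}=L\oplus\bar L$. In this notation the Maxwell term of [1] is $\frac12\operatorname{Im}\int_c\tau_{IJ}W^IW^J$. Its field equations and Bianchi identities say that the doublet $(W^I,\tau_{IJ}W^J)$ is closed.

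## III THE AUXILIARY CHIRAL SUPERFIELD

The bosonic construction [9,10] depends on three properties of a scalar $a$ with non-null gradient:

- the Leibniz rule $d(a^2Q)=2a\,d(aQ)$ for closed $Q$;
- a twisted self-dual form annihilated by $da\wedge$ vanishes;
- a closed form annihilated by $da\wedge$ is locally $d(u\,da)$.

We now obtain a superspace version of each.

### III-1 The constraint

Let $Z$ be chiral, of weight zero, and write

$$Z=a+iT,\qquad \kappa=\mathcal D^2T,$$

with $a$ and $T$ real. We require $\kappa$ to be invertible. Chirality gives $\mathcal D_\alpha Z=2i\mathcal D_\alpha T$. The algebra of covariant derivatives on scalars then yields

$$\mathcal D_\beta\mathcal D_\alpha T=\tfrac12\epsilon_{\beta\alpha}\kappa,\qquad
\bar{\mathcal D}_{\dot\alpha}\mathcal D_\alpha T=-\mathcal D_{\alpha\dot\alpha}Z,\qquad
\mathcal D_\alpha\bar{\mathcal D}_{\dot\alpha}T=\mathcal D_{\alpha\dot\alpha}\bar Z .\tag{III.1}$$

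We also have $\Delta\mathcal D_\alpha T=0$, because $W(T)=0$.

For any chiral spinor, the product rule gives

$$\mathcal D^\alpha(Z^2\Sigma_\alpha)-2a\,\mathcal D^\alpha(Z\Sigma_\alpha)+Z\bar Z\,\mathcal D^\alpha\Sigma_\alpha=-4T\,\mathcal D^\alpha T\,\Sigma_\alpha .$$

To obtain the Leibniz rule we therefore ask that $T\mathcal D_\alpha T=0$. Applying $\mathcal D^\alpha$ gives $T\kappa=-\mathcal D^\alpha T\mathcal D_\alpha T$, whose square vanishes. The requirement is thus equivalent to

$$T^2=0,\qquad\text{that is,}\qquad (Z-\bar Z)^2=0 .\tag{III.2}$$

A chiral superfield with $\kappa$ invertible and $T^2=0$ will be called *admissible*. From now on $Z$ is admissible, so $T$ annihilates $T$, $\mathcal D_\alpha T$ and $\bar{\mathcal D}_{\dot\alpha}T$. The imaginary part of the identity above gives

$$B(Z^2Q)=2a\,B(ZQ)\qquad\text{for closed }Q.\tag{III.3}$$

As for other nilpotent superfields [20], the constraint is solved algebraically. Appendix A establishes the following.

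*Admissible superfields exist locally in every off-shell background. Local supersymmetry permits the gauge $\mathcal D_\alpha T|=0$. In this gauge they are parametrized by a real function $a(x)$ with spacelike gradient and by the phase of $\kappa|$.*

In rigid superspace an example is $Z=x^3+i\theta\sigma^3\bar\theta+\theta^2$. Here $T^2=-\frac12\theta^2\bar\theta^2+\frac12\theta^2\bar\theta^2=0$.

### III-2 An inversion formula

The counterpart of $da\wedge$ is the operator

$$C(\Sigma)=B(Z\Sigma)-aB(\Sigma)=\mathcal D^\alpha T\,\Sigma_\alpha+\bar{\mathcal D}_{\dot\alpha}T\,\bar\Sigma^{\dot\alpha}+T\operatorname{Re}\mathcal D^\alpha\Sigma_\alpha .\tag{III.4}$$

By (III.1),

$$\mathcal D_\beta C(\Sigma)=-\tfrac12\kappa\,\Sigma_\beta+\mathcal D_{\beta\dot\alpha}\bar Z\;\bar\Sigma^{\dot\alpha}+\dots ,\tag{III.5}$$

where each omitted term has a factor $T$, $\mathcal DT$ or $\bar{\mathcal D}T$. Multiplication by $T$ removes these terms.

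Now let $\Sigma^M$ take values in $L$, so that $\bar\Sigma_I=\bar\tau_{IJ}\bar\Sigma^J$. The conjugate spinor then cancels in the combination

$$K_{I\beta}\equiv T\left[\mathcal D_\beta C(\Sigma_I)-\bar\tau_{IJ}\,\mathcal D_\beta C(\Sigma^J)\right]=-i\kappa\,T\,(\operatorname{Im}\tau)_{IJ}\,\Sigma^J_\beta .\tag{III.6}$$

Since $\Sigma$ is chiral, $\bar{\mathcal D}^2(T\Sigma)=\bar\kappa\Sigma$. Hence

$$\Sigma^I_\beta=\frac{i}{\bar\kappa}\,\bar{\mathcal D}^2\!\left[\frac1\kappa\,\big((\operatorname{Im}\tau)^{-1}\big)^{IJ}K_{J\beta}\right].\tag{III.7}$$

*A chiral spinor with values in $L$ is a local linear expression in $C(\Sigma)$. In particular, it vanishes if $C(\Sigma)=0$.*

### III-3 Spinors which remain closed

Let $N$ be a real superfield. Since $T\mathcal D_\alpha Z=0$ and $ZT=aT$, we have $Z\,\mathcal D_\alpha(TN)=\mathcal D_\alpha(aTN)$. As $Z$ commutes with $\Delta$, it follows that

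$$Z\,W(TN)=W(aTN),\qquad Z^2\,W(TN)=W(a^2TN).\tag{III.8}$$

Thus $W(TN)$ stays closed when multiplied by $Z$. Appendix B proves the converse.

*If $Q$ and $ZQ$ are both closed, then locally*

$$Q=W(TN)\quad\text{for some real superfield }N .\tag{III.9}$$

## IV THE DUALITY-SYMMETRIC ACTION

We now couple $2n$ electric and magnetic multiplets to the system $\chi$. We derive their equations, identify the gauge symmetries, and compare with the electric formulation.

### IV-1 Superfield action and equations of motion

The new variables are:

- real pre-potentials $V^M$ and $U^M$, with field strengths $W=W(V)$ and $Q=W(U)$;
- a chiral spinor $\lambda^M=(\lambda^I,\tau_{IJ}\lambda^J)$ with values in $L$;
- an admissible superfield $Z$.

With $H=W+ZQ$ and $y=\frac12(H+\lambda)$, the action is

$$\boxed{\,S=S_0[\chi]+\tfrac12\langle H,\lambda\rangle+\tfrac12\langle W,ZQ\rangle+S_{\rm int}[y,\chi]\,}\tag{IV.1}$$

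Here $S_{\rm int}$ is any real local functional of a chiral spinor $y^M$ and of $\chi$ that respects the gauge symmetries of $S_0$. Its gradient is the chiral spinor $Y$ defined by $\delta_yS_{\rm int}=\langle\delta y,Y\rangle$. We set

$$\Lambda=\lambda+Y-H .\tag{IV.2}$$

At fixed $\chi$ we have $\langle\delta\lambda,\lambda\rangle=0$, since $L$ is Lagrangian. Therefore

$$2\,\delta S=\langle\delta H,\Lambda\rangle+\langle\delta\lambda,\Lambda\rangle+\langle\delta H,H\rangle+\delta\langle W,ZQ\rangle .$$

Because $\langle\delta W,W\rangle=0$, the last two terms add up to $2\langle\delta W,ZQ\rangle+\langle\delta(ZQ),ZQ\rangle$. Moreover $\Omega_{MN}Q^MQ^N=0$. We obtain

$$2\,\delta S=\langle\delta W,\Lambda+2ZQ\rangle+\langle\delta Q,Z\Lambda+Z^2Q\rangle+\langle\delta\lambda,\Lambda\rangle+\langle\delta Z\,Q,\Lambda\rangle .\tag{IV.3}$$

By (II.3), the equations of $V$, $U$ and $\lambda$ are the vanishing of

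$$\mathcal E_V=B(\Lambda+2ZQ),\qquad \mathcal E_U=B(Z\Lambda+Z^2Q),\qquad \mathcal E_I=\Lambda_I-\tau_{IJ}\Lambda^J .\tag{IV.4}$$

The Leibniz rule (III.3) gives the identity

$$\mathcal E_U-a\,\mathcal E_V=C(\Lambda).\tag{IV.5}$$

On shell, therefore, $\Lambda$ takes values in $L$ and $C(\Lambda)=0$. By (III.7) it vanishes. The three equations are thus equivalent to

$$\Lambda=0,\qquad B(ZQ)=0,\tag{IV.6}$$

the converse following again from (III.3). In particular $H$ is closed, and

$$H-Y[y]\in L(\phi),\qquad y=H-\tfrac12Y[y].\tag{IV.7}$$

For $S_{\rm int}=0$ this is the twisted self-duality equation $H_I=\tau_{IJ}H^J$. The multiplier then equals $H$, so it does not propagate a second copy of the vector multiplets.

### IV-2 Gauge transformations

Besides the usual gauge transformations of $V$ and $U$, the action has two further local symmetries.

**Shifts of $U$.** For arbitrary real superfields $N^M$, consider

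$$U\mapsto U+TN,\qquad V\mapsto V-aTN .\tag{IV.8}$$

Put $Q_0=W(TN)$. By (III.8), $W$ changes by $-ZQ_0$, so $H$ is invariant. The term $\langle W,ZQ\rangle$ changes by

$$\langle W,ZQ_0\rangle-\langle Z^2Q_0,Q\rangle .$$

Both pairings vanish, because $ZQ_0$ and $Z^2Q_0$ are closed. Hence (IV.8) is a symmetry.

On shell, $Q$ and $ZQ$ are closed. By (III.9), the transformation (IV.8) locally sets $Q=0$. We may then take $U=0$.

**Shifts of $Z$.** Off shell, decompose $\Lambda$ into the chiral spinors

$$\Lambda_L=(\Lambda^I,\tau_{IJ}\Lambda^J),\qquad \Lambda_\perp=(0,\mathcal E_I).$$

Then (IV.5) reads $C(\Lambda_L)=\mathcal E_U-a\mathcal E_V-C(\Lambda_\perp)$. Formula (III.7) therefore expresses $\Lambda$ as a local linear differential operator acting on $\mathcal E_V$, $\mathcal E_U$ and $\mathcal E_I$.

Insert this expression in the last term of (IV.3) and integrate by parts. That term is then cancelled by local variations of $V$, $U$ and $\lambda$ which are linear in $\delta Z$. Thus *every variation of $Z$ preserving the constraint extends to a gauge symmetry*, and the equation of $Z$ follows from (IV.4).

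The constraint may also be imposed by adding $\int E\,\mathcal UT^2$, with $\mathcal U$ real. The argument of section IV-1 still gives $\Lambda=0$, so the equation of $Z$ becomes $\Delta(\mathcal UT)=0$. Multiplying by $T$ gives $\bar\kappa\,\mathcal UT=0$. Since $\mathcal UT=T^2=0$, the added term contributes to no other equation. For $S_{\rm int}=0$, the action so obtained is polynomial in all the new superfields.

### IV-3 Relation to the electric formulation

Keep only $V^I$ and $\lambda$. Let $\mu_I$ be chiral spinors with no further constraint, and put $X=(W^I,\mu_I)$. Define

$$S_{\rm el}=S_0+\tfrac12\langle X,\lambda\rangle+\tfrac12\operatorname{Im}\int_cW^I\mu_I+S_{\rm int}\!\left[\tfrac12(X+\lambda),\chi\right].\tag{IV.9}$$

This is a conventional action for $n$ vector multiplets with auxiliary chiral spinors. It contains neither $Z$ nor $U$.

Suppose first that $S_{\rm int}$ depends on $y$ only through $y^I$. Then $\mu_I$ is a Lagrange multiplier for $\lambda^I=W^I$, and it is itself fixed by the equation of $\lambda^I$. Eliminating this pair leaves

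$$S_0+\tfrac12\operatorname{Im}\int_c\tau_{IJ}W^IW^J+S_{\rm int}[W^I,\chi].\tag{IV.10}$$

For $S_{\rm int}=0$ this is the action of [1]. Any local interaction of the electric field strengths can be added in this way.

For general $S_{\rm int}$, put $\Lambda=\lambda+Y-X$. At fixed $\chi$ one finds

$$2\,\delta S_{\rm el}=\operatorname{Im}\int_c\left[\delta W^I(\Lambda_I+2\mu_I)-\delta\mu_I\,\Lambda^I+\delta\lambda^I(\Lambda_I-\tau_{IJ}\Lambda^J)\right].$$

The equations are therefore $\Lambda=0$ and $B(\mu_I)=0$. Locally $\mu_I=W(V_I)$, and we recover exactly (IV.6) in the gauge $U=0$.

It remains to compare the equations of $\chi$, which include those of supergravity. For every $\chi$, the term $\operatorname{Im}\int_cW^IW(V_I)$ vanishes by (II.3). Hence, identically in $\chi$ and independently of $Z$,

$$S\big|_{U=0}=S_{\rm el}\big|_{\mu_I=W(V_I)} .\tag{IV.11}$$

A variation of $\chi$ must be accompanied by variations of $\lambda$, $\mu$ and $Z$ that maintain their constraints. For the chiral spinors this is standard, and for $Z$ it is always possible by appendix A. The choice is immaterial at a solution of (IV.6), where both actions are stationary with respect to these superfields. Varying (IV.11) then shows that the two equations for $\chi$ coincide.

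### IV-4 Recapitulation

*For any $S_0$, $\tau$ and $S_{\rm int}$ as above, the action (IV.1) is locally supersymmetric off shell and has the following properties.*

1. *The equations of $V$, $U$, $\lambda$ and $Z$ are equivalent to (IV.6). They imply that $H$ is closed and obeys (IV.7).*
2. *The superfield $Z$ is pure gauge. On shell, $U$ is locally pure gauge.*
3. *Locally, and modulo gauge transformations, the solutions of all field equations of $S$ are those of $S_{\rm el}$. For $S_{\rm int}=0$ they are those of the supergravity/matter/Yang-Mills system of [1].*
4. *Let $g\in Sp(2n,\mathbb R)$ act on $\chi$ as a symmetry of $S_0$, with $L(g\phi)=gL(\phi)$ and $S_{\rm int}[gy,g\chi]=S_{\rm int}[y,\chi]$. Then $S$ is invariant under*
$$(V,U,\lambda,Z,\chi)\mapsto(gV,gU,g\lambda,Z,g\chi).$$

The last statement holds because (IV.1) is built from $\Omega$, $L$ and $S_{\rm int}$ alone. If $g$ induces a Kähler transformation, the chiral spinors also acquire the phase prescribed by their weight.

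## V COUPLINGS

We illustrate the result with the minimal system, with non-linear self-dual models and with charged matter.

### V-1 The supergravity/matter/Maxwell system

Take $S_{\rm int}=0$ and set all fermions to zero. The bosonic components of a chiral spinor are defined by

$$\mathcal D_\beta\Sigma_\alpha|=-i(\sigma^{mn}\epsilon)_{\beta\alpha}\,s_{mn}-\epsilon_{\beta\alpha}\,d .$$

The F-component of $\Sigma^\alpha\Sigma'_\alpha$ is $dd'-s^+\!\cdot s'^+$. Here $s^+=\frac12(s+i\tilde s)$ and $\tilde s^{kl}=\frac12\varepsilon^{klmn}s_{mn}$, and the dot contracts both indices.

Denote the components of $W$, $Q$ and $\lambda$ by $(f,D)$, $(q,D')$ and $(\ell^+,d)$. The last pair takes values in $L$. The new terms in the Lagrangian are

$$e^{-1}\mathcal L=\Omega_{MN}\left[-\tfrac12\operatorname{Im}\big((f+aq)^{+M}\!\cdot\ell^{+N}\big)-\tfrac14\,a\,f^M\!\cdot\tilde q^N+\tfrac12(D+aD')^M\operatorname{Im}d^N\right].\tag{V.1}$$

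No curvature scalar appears, so the Einstein term of $S_0$ keeps its normalization.

This is the Lagrangian of [9], with its quadratic term replaced by a multiplier term. In the presence of scalars, the quadratic term would involve the non-holomorphic matrix $(\operatorname{Im}\tau)^{-1}$. The multiplier allows the whole coupling to remain an F-term.

As an example, let the $\tau_{IJ}$ be the matter superfields, with $K=-k\log\det\operatorname{Im}\tau$, $k>0$, and no superpotential. The full group $Sp(2n,\mathbb R)$ is then a symmetry of the action.

More generally, the constant space $\mathbb R^{2n}$ may be replaced by a flat symplectic bundle over the Kähler manifold, as in the bosonic theories of [4]. Then $L$ is a holomorphic subbundle of its complexification, locally of the form (II.5). The integrands in (IV.1) do not depend on the local symplectic frame, so they are defined for any monodromy.

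For instance, let $\tau$ range over the upper half-plane modulo a torsion-free subgroup of finite index in $SL(2,\mathbb Z)$. The monodromy preserves no real line, so there is no global electric frame. The action (IV.1) does not need one.

### V-2 Non-linear self-dual models

The component of $y$ along $L$ in the decomposition $L\oplus\bar L$ has coordinates

$$\eta^I=\frac1{2i}\big((\operatorname{Im}\tau)^{-1}\big)^{IJ}\left(y_J-\bar\tau_{JK}\,y^K\right).\tag{V.2}$$

Take first $n=1$ and $\tau=i$. Then $\eta$ is chiral, and $U(1)$ duality rotates it by a phase. Let $S_{\rm int}=\mathfrak S[\eta,\bar\eta]$.

In (IV.9) write $\lambda=(l,il)$ and trade $\mu$ for $\eta$ through $\mu=i(4\eta-W-2l)$. The quadratic terms become

$$\tfrac12\operatorname{Re}\int_c\left(4\eta W-4\eta l+2l^2-W^2\right).$$

The equation of $l$ is $l=\eta$, which leaves

$$S_{\rm el}=S_0+\left\{\int_c\left(\eta W-\tfrac12\eta^2-\tfrac14W^2\right)+\text{h.c.}\right\}+\mathfrak S[\eta,\bar\eta].\tag{V.3}$$

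This is Kuzenko's auxiliary action ([16], section 3.1). He shows that the model obtained by eliminating $\eta$ is duality invariant precisely when $\mathfrak S$ is invariant under constant phase rotations. He also shows that self-dual actions, defined on unconstrained chiral spinors, arise perturbatively in this way. They include the supersymmetric Born-Infeld action.

For each of these models, (IV.1) is a superfield action that is invariant as a whole. This is the formulation asked for in [18].

For general $n$ and field-dependent $\tau$, the Hermitian form $\operatorname{Im}\tau_{IJ}$ on $L$ is defined by $\Omega$ alone. An interaction invariant under the full duality group is therefore

$$S_{\rm int}=c\int E\;\operatorname{Im}\tau_{IK}\,\operatorname{Im}\tau_{JL}\;(\eta^I\eta^J)(\bar\eta^K\bar\eta^L),\qquad c\in\mathbb R .$$

### V-3 Charged matter

Let $\mathcal W^i=W(\mathcal V^i)$ belong to Abelian factors of the gauge group of $S_0$. Choose linearly independent real charge vectors $\Theta^{iM}$ with $\Omega_{MN}\Theta^{iM}\Theta^{jN}=0$.

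As in [21], magnetic charges are accompanied by 2-forms. We include their chiral spinor pre-potentials $\Sigma_i$ among the fields $\chi$ and take

$$S_{\rm int}=\langle y,\Theta^i\Sigma_i\rangle-\operatorname{Im}\int_c\Sigma_i\mathcal W^i .\tag{V.4}$$

There is a symplectic frame in which $\Omega_{MN}y^M\Theta^{iN}=y^i$. In that frame (IV.10) applies, and $\Sigma_i$ imposes $W^i=\mathcal W^i$. The result is the usual gauged theory.

In an arbitrary frame $Y=\Theta^i\Sigma_i$. Define currents by $\delta S_0=\int E\,J_i\,\delta\mathcal V^i$. The equation of $\mathcal V^i$ is $B(\Sigma_i)=-J_i$. Since $\lambda=H-Y$ on shell, we obtain

$$\lambda\in L(\phi),\qquad B(\lambda^M)=\Theta^{iM}J_i .\tag{V.5}$$

These are the supersymmetric Maxwell equations with mutually local electric and magnetic sources.

## VI CONCLUSIONS

The Kähler superspace action of [1] is the electric form of an action in which symplectic covariance is manifest alongside local supersymmetry and Kähler invariance. The larger action also describes duality bundles with monodromy, and it makes duality a symmetry of the action for the non-linear models of [15,16,17].

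As in other PST formulations, there are global restrictions. An admissible $Z$ requires a function with everywhere spacelike gradient and a nowhere vanishing field $\kappa|$ of weight $-2$. Equations (IV.6) and (IV.7) hold wherever $Z$ exists. The removal of $Q$, however, has been proved only locally, and it may be obstructed by the cohomology of the level sets of $a$. We have not studied these global modes or the quantization of the action.

## APPENDICES

## A Explicit Solution of the Constraint

For a bosonic superfield $X$ and an arbitrary superfield $X'$, the product rule reads

$$\Delta(XX')=X\Delta X'+2\bar{\mathcal D}_{\dot\alpha}X\,\bar{\mathcal D}^{\dot\alpha}X'+(\bar{\mathcal D}^2X)X' .\tag{A.1}$$

Together with (III.1) and $\Delta\mathcal D_\alpha T=0$, it gives for any chiral $Z$

$$\tfrac12\Delta\mathcal D_\alpha(T^2)=\bar\kappa\,\mathcal D_\alpha T+2\,\mathcal D_{\alpha\dot\alpha}Z\;\bar{\mathcal D}^{\dot\alpha}T .\tag{A.2}$$

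Applying $\mathcal D^\alpha$ yields

$$\tfrac12\mathcal D^\alpha\Delta\mathcal D_\alpha(T^2)=\kappa\bar\kappa-4\,\mathcal D^cZ\,\mathcal D_c\bar Z+\dots ,\tag{A.3}$$

where the omitted terms contain $\mathcal DT$ or $\bar{\mathcal D}T$. In both appendices, $a$ and $\kappa$ denote lowest components whenever they occur in component equations.

**Gauge fixing.** Let $Z$ be admissible, and put $\psi_\alpha=\mathcal D_\alpha T|$ and $v_c=\mathcal D_cZ|$. Define an antilinear map on spinors by

$$(J\xi)_\alpha=-\frac2{\bar\kappa}\,v_{\alpha\dot\alpha}\,\bar\xi^{\dot\alpha}.\tag{A.4}$$

Equation (A.2) says that $\psi=J\psi$.

Since $T|$ is nilpotent, the numerical part of $v$ is real. By (A.3), it obeys $|\kappa|^2=4v^2$. For real $v$ one has $v_{\alpha\dot\alpha}v_\beta{}^{\dot\alpha}=\epsilon_{\alpha\beta}v^2$, so that $J^2=4v^2/|\kappa|^2$. The numerical part $J_0$ of $J$ is therefore an involution.

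By (III.1), a local supersymmetry transformation with parameter $\epsilon_\alpha$ acts as

$$\delta\psi_\alpha=-\tfrac12\kappa\,\epsilon_\alpha+v_{\alpha\dot\alpha}\bar\epsilon^{\dot\alpha}=\big((1+J)\xi\big)_\alpha,\qquad \xi=-\tfrac12\kappa\epsilon ,$$

up to a Kähler phase term proportional to $\psi$.

Suppose that $\psi$ starts at degree $k$ in the Grassmann generators. Its leading part is fixed by $J_0$. The transformation with $\xi=-\frac12\psi$ removes this part and leaves only terms of higher degree. After finitely many steps, $\psi=0$.

The relation $T\kappa=-\mathcal D^\alpha T\mathcal D_\alpha T$ then gives $T|=0$. In this gauge we have exactly

$$Z|=a,\qquad \mathcal D_\alpha Z|=0,\qquad v_c=e_c{}^m\partial_ma,\qquad |\kappa|^2=4v^2,\qquad J^2=1 .\tag{A.5}$$

**Existence.** Conversely, take any background, a real function $a(x)$ with spacelike gradient, and a phase $\beta(x)$. Define a chiral superfield by

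$$Z|=a,\qquad \mathcal D_\alpha Z|=0,\qquad \mathcal D^2Z|=2i\kappa,\qquad \kappa=2e^{i\beta}\sqrt{v^2}.$$

Then $T$ and its first spinor derivatives have vanishing lowest components. By the product rule, so do all spinor derivatives of $T^2$ of order at most three. The remaining independent component of $T^2$ is (A.3), which vanishes by the choice of $\kappa$. Hence $T^2=0$.

No condition on the background has been used. In the gauge (A.5), any variation of $\chi$ can therefore be accompanied by the local variation of $Z$ that keeps $a$ and $\beta$ fixed. This is the property used in section IV-3.

## B A Poincaré Lemma

We prove (III.9). The statement is covariant, so we work in the gauge (A.5). By (III.8), subtracting a spinor $W(TN)$ from $Q$ preserves the hypothesis that $Q$ and $ZQ$ are closed. We remove the three components of $Q$ in turn, using the fact that the components of a real superfield $N$ can be prescribed freely.

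From (A.1),

$$-4W_\alpha(TN)=\bar\kappa\,\mathcal D_\alpha N+2\,\mathcal D_{\alpha\dot\alpha}Z\,\bar{\mathcal D}^{\dot\alpha}N+\bar{\mathcal D}^2N\,\mathcal D_\alpha T+2\,\bar{\mathcal D}_{\dot\alpha}T\,\bar{\mathcal D}^{\dot\alpha}\mathcal D_\alpha N+T\Delta\mathcal D_\alpha N .\tag{B.1}$$

**The gaugino.** With $\nu_\alpha=\mathcal D_\alpha N|$, the lowest component of (B.1) gives

$$W(TN)|=-\tfrac14\bar\kappa\,(1-J)\nu .\tag{B.2}$$

The hypothesis implies $C(Q)=0$. Writing $Q_\alpha|=\bar\kappa\zeta_\alpha$, the lowest component of (III.5) becomes

$$-\tfrac12|\kappa|^2(1+J)\zeta=0 .$$

Thus $J\zeta=-\zeta$, and the choice $\nu=-2\zeta$ in (B.2) reproduces $Q|$. After subtraction we may assume $Q|=0$.

**The field strength.** Now $(ZQ)|=0$ and $\mathcal D_\alpha(ZQ_\beta)|=a\,\mathcal D_\alpha Q_\beta|$. Since $a$ is real, $f(ZQ)=a\,f(Q)$. Both 2-forms are closed, so

$$da\wedge f(Q)=0 .$$

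Use $a$ as a coordinate. Then $f(Q)=\omega\wedge da$, and $df(Q)=0$ says that $\omega$ is closed along the level sets of $a$. The ordinary Poincaré lemma, with $a$ as a parameter, gives locally $f(Q)=d(u\,da)$.

The connection with pre-potential $TN$ has spinor components proportional to $\mathcal D_\alpha(TN)$ and its conjugate. Their lowest components vanish. Its vector component is a non-zero constant times

$$[\mathcal D_\alpha,\bar{\mathcal D}_{\dot\alpha}](TN)|=2\,v_{\alpha\dot\alpha}\,N| .$$

The space-time gauge field of $TN$ is therefore a non-zero constant times $N|\,da$. Choosing $N|$ proportional to $u$ removes $f(Q)$. We take $\nu=0$, so that by (B.2) the gaugino remains zero.

**The auxiliary field.** Finally, choose $N$ with $N|=0$, $\nu=0$ and $[\mathcal D_\alpha,\bar{\mathcal D}_{\dot\alpha}]N|=0$. The gaugino and the field strength are unaffected. Applying $\mathcal D^\alpha$ to (B.1) gives

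$$\mathcal D^\alpha W_\alpha(TN)|=-\tfrac14\left(\bar\kappa\,\mathcal D^2N+\kappa\,\bar{\mathcal D}^2N\right)\Big| .$$

For $\mathcal D^2N|=r\kappa$ with $r$ real, this equals $-\frac12r|\kappa|^2$. Since $\kappa$ is invertible, it can be made equal to the real field $\mathcal D^\alpha Q_\alpha|$.

What remains of $Q$ is a closed spinor with vanishing gaugino, field strength and auxiliary field. It is therefore zero, which proves (III.9).
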